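# A short proof of the classification of simple subgroups of the real space Cremona group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheltsov, Pinardin and Prokhorov proved that $\mathfrak A_5$ and $\mathfrak A_6$ are the only finite non-abelian simple subgroups of $\mathrm{Cr}_3(\mathbb R)$. We give a much shorter proof, with no computer calculations. It also shows that $\mathrm{PSL}_2(\mathbf F_7)$ cannot act faithfully on any geometrically rationally connected real threefold with a smooth real point.

## 1. Introduction

Prokhorov [P1] showed that the finite non-abelian simple subgroups of $\mathrm{Cr}_3(\mathbb C)$ are
$$\mathfrak A_5,\quad \mathfrak A_6,\quad \mathfrak A_7,\quad \mathrm{PSL}_2(\mathbf F_7),\quad \mathrm{SL}_2(\mathbf F_8),\quad \mathrm{PSp}_4(\mathbf F_3).\tag{1}$$
Yasinsky [Ya] showed that $\mathfrak A_5$ is the only one in $\mathrm{Cr}_2(\mathbb R)$. The following theorem is due to Cheltsov, Pinardin and Prokhorov [CPP].

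**Theorem 1.** *A finite non-abelian simple subgroup of $\mathrm{Cr}_3(\mathbb R)$ is isomorphic to $\mathfrak A_5$ or $\mathfrak A_6$.*

Both groups occur: they act on the Segre cubic, which is rational over $\mathbb R$ by projection from a node.

The proof in [CPP] is the only one we know of. Its method has since been applied to almost simple groups in [Fu]. Nearly all of that proof is a case analysis excluding $\mathrm{PSL}_2(\mathbf F_7)$. We prove the following stronger statement, which does not assume rationality.

**Theorem 2.** *Let $X_*$ be a geometrically rationally connected real threefold with a smooth real point. Then $\mathrm{Bir}_{\mathbb R}(X_*)$ has no subgroup isomorphic to $\mathrm{PSL}_2(\mathbf F_7)$.*

The real point is necessary, as the threefold $\sum x_i=\sum x_i^2=\sum x_i^3=0$ in $\mathbb P^6$ shows.

**What is new.** Like [CPP], we reduce to a Fano threefold. Five arguments then replace the case analysis.

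1. An invariant anticanonical $\mathbb Q$-divisor is either klt or a smooth K3 surface (Proposition 4). This gives a Gorenstein model by one explicit blow-up, and controls the crepant divisors of that model.
2. A count of quadrics and linear syzygies excludes every genus up to 9. No Gushel–Mukai geometry is needed.
3. One sum of squares excludes all remaining Gorenstein cases of higher index or higher Picard rank.
4. An Euler characteristic modulo 7 excludes genera 10 and 12.
5. One computation on a K3 surface excludes all non-Gorenstein cases.

For $\mathrm{SL}_2(\mathbf F_8)$ and $\mathrm{PSp}_4(\mathbf F_3)$, a comparison of anticanonical representations replaces birational rigidity.

**Credit.** Several ideas come from [CPP]: excluding fibrations, using log canonical centres, counting invariant quadrics, blowing up the points of index two, the rank count in Lemma 11, and a two-ray game on a model maximizing $h^0(-K)$. Invariant anticanonical K3 surfaces are used in [P1]. Finite group actions on dual complexes are used in [EJM] and [Lo].

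We use no result of [CPP]. Our proof also allows for two facts that conflict with auxiliary statements in its November 2025 version. The group $\mu_7\rtimes\mu_3$ can fix a singular terminal Gorenstein point, such as $t^2+xyz+x^7+y^7+z^7=0$. Also, the 9-dimensional irreducible representations of $\mathrm{SL}_2(\mathbf F_8)$ are real.

## 2. Conventions and quoted results

A real variety is regarded as an irreducible complex projective variety with complex conjugation $\sigma$. Points, components and divisor classes are complex unless called real. If a finite group $G$ acts over $\mathbb R$, put $\widehat G=G\times\langle\sigma\rangle$. *Invariant* means $\widehat G$-invariant.

We use the equivariant minimal model program (MMP), adjunction and Kawamata–Viehweg vanishing freely [KM, P3]. A finite group of automorphisms acts faithfully on the Zariski tangent space at any fixed point.

Until Section 8, $G=\mathrm{PSL}_2(\mathbf F_7)$. Fix $\tau\in G$ of order 7, with normalizer $\Gamma=\mu_7\rtimes\mu_3$.

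**(G) The group** [At]. The proper subgroups of index less than 21 are $\mathfrak S_4$, $\Gamma$ and $\mathfrak A_4$, of indices 7, 8 and 14. The subgroups containing $\tau$ are $\langle\tau\rangle$, $\Gamma$ and $G$. Neither $\mathfrak A_4$ nor $\Gamma$ embeds in $\mathrm{GL}_2(\mathbb C)$.

The group $\Gamma$ has two irreducible representations of dimension greater than one. They are 3-dimensional and complex conjugate. On each, $\tau$ has eigenvalues $\zeta,\zeta^2,\zeta^4$, for some primitive seventh root of unity $\zeta$.

The nontrivial irreducible *real* representations of $G$ have dimensions $6,6,7,8$. In each, every primitive seventh root of unity is a simple eigenvalue of $\tau$. In particular, **real representations of $G$ of dimension at most 5 are trivial**.

**(K) K3 surfaces** [Ni, Mu, SI]. A symplectic automorphism of order 7 has exactly three fixed points. Symplectic automorphisms of orders $1,2,3,4,7$ have traces $24,8,6,4,3$ on total cohomology.

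A faithful action of the perfect group $G$ on a K3 surface $S$ is symplectic, and averaging these traces gives $\operatorname{rk}H^2(S)^G=3$. Hence $\operatorname{rk}\operatorname{Pic}(S)^G=1$ and $\rho(S)=20$. There are only countably many K3 surfaces with $\rho=20$, and their automorphism groups are countable.

**(D) Dual complexes** [KX, Proposition 5]. Let $(Y,B)$ be a projective dlt threefold pair with $K_Y+B\sim_{\mathbb Q}0$ and $\lfloor B\rfloor\neq0$. The dual complex of $\lfloor B\rfloor$ is homeomorphic to a quotient of a sphere of dimension at most 2 by a finite orthogonal group.

**(T) Terminal points** [Mo, Re]. A terminal threefold point of index $r>1$ is the quotient $X^\sharp/\mu_r$ of its index-one cover. The tangent space $T$ of $X^\sharp$ has dimension 3 or 4.

- If $r\ge3$, every eigenspace of $\mu_r$ in $T$ has dimension at most 2.
- If $r=2$, the $(-1)$-eigenspace $T_-$ has dimension 3. If moreover $\dim T=4$, the equation of $X^\sharp$ is even and its quadratic part is nonzero on $T_-$.

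The basket of the point contains a point of index $r$. The basket of
$$\{x_1^2+x_2^2+x_3^2+t^k=0\}\big/\big((x,t)\sim(-x,t)\big)\tag{2}$$
consists of $k$ points $\frac12(1,1,1)$. For $k=1$, (2) is the point $\frac12(1,1,1)$ itself.

**(R) Riemann–Roch** [Re; IJL, Theorem 1.6]. The basket of a terminal Fano threefold $X$ satisfies
$$\sum(r_i-1/r_i)<24.$$
So it has $N\le15$ points. If $2K_X$ is Cartier and $d=(-K_X)^3$, then for $n\geq 0$
$$h^0(-nK_X)=\tfrac1{12}n(n+1)(2n+1)d+2n+1-\lceil n/2\rceil\tfrac N4 .$$
With $N=0$, this formula also holds for canonical Gorenstein Fano threefolds.

**(A) Anticanonical maps** [Sh, PCS]. Let $X$ be a canonical Gorenstein Fano threefold with $(-K_X)^3=2g-2$. A general member of $|-K_X|$ is a K3 surface with Du Val singularities. If $g\ge4$, the anticanonical map to $\mathbb P^{g+1}$ satisfies one of the following.

1. Its image is a surface.
2. Its image is a threefold of minimal degree.
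3. It is an embedding, and the quadrics containing $X$ cut out a fourfold of minimal degree.
4. It is a projectively normal embedding, and the ideal of $X$ is generated by quadrics.

A variety of minimal degree, of dimension at least 3 and codimension at least 2, is either a cone over the Veronese surface or a possibly singular scroll with a unique ruling over $\mathbb P^1$ [EH].

**(S) Smoothing** [Na, JR]. A terminal Gorenstein Fano threefold $X$ deforms to smooth Fano threefolds $X_t$. Restriction from the total space identifies $\operatorname{Pic}X$ with $\operatorname{Pic}X_t$, and
$$|\operatorname{Sing}X|\le20-\rho(X_t)+h^{1,2}(X_t).$$

**(F) Smooth Fano threefolds** [IP; P2, Theorem 1.2]. A smooth Fano threefold has $(-K)^3\le64$. Suppose that $(-K)^3\ge18$, and that a finite group acts on its Picard group, preserving $K$ and the intersection form, with invariants of rank one. Then one of the following holds.

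1. $\rho\le4$, and $-K$ is linearly equivalent to a sum of two nonzero effective divisors.
2. $\rho=1$, and $(g,h^{1,2})$ is $(10,2)$ or $(12,0)$.

Indeed, for $\rho=1$ the first case covers index at least 2, and the second covers index 1. For $\rho>1$, [P2] lists six families of degree at least 18. Five are complete intersections in products of projective spaces, where the splitting is clear by adjunction. The sixth is the blow-up of a quadric along a twisted quartic, where $-K$ is a hyperplane plus a quadric through the curve.

## 3. Invariant divisors

**Lemma 3.**

(a) *If $G$ acts faithfully on a normal variety, it acts faithfully on every $G$-stable prime divisor. If $G$ acts faithfully on a smooth surface, every orbit has at least 21 points.*

(b) *$G$ does not act faithfully on a smooth complex curve of genus at most 1, or on a smooth real curve of genus at most 5.*

(c) *$G$ does not act faithfully on a geometrically rational real surface.*

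*Proof.* (a) A finite group fixing a divisor pointwise is cyclic. A point stabilizer on a smooth surface embeds in $\mathrm{GL}_2(\mathbb C)$, so (G) applies.

(b) The first assertion is classical. For a real curve $C$ of genus between 2 and 5, $G$ acts trivially on $H^0(K_C)$, while the canonical map has degree at most 2.

(c) By the MMP and (b), we may assume that the surface $S$ is a smooth del Pezzo surface.

Suppose $G$ acts trivially on $\operatorname{Pic}S$. By (a) and (b), $S$ has no $(-1)$-curve and is not $\mathbb P^1\times\mathbb P^1$. So $S=\mathbb P^2_{\mathbb R}$, but $\mathrm{PGL}_3(\mathbb R)=\mathrm{SL}_3(\mathbb R)$ does not contain $G$.

Otherwise $K_S^\perp$ has rank at least 6, so $h^0(-K_S)=K_S^2+1\le4$. Then $G$ acts trivially on $H^0(-K_S)$ and preserves a smooth curve of genus 1. This contradicts (a) and (b). ∎

Assume from now on that Theorem 2 fails for $X_*$. A *model* is a normal real threefold with a $G$-action that is $G$-birational to $X_*$ over $\mathbb R$. The real points of every model are Zariski dense.

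If a klt model is an equivariant Mori fibre space, its base is a point. Otherwise Lemma 3 would make $G$ act trivially on the base, and then trivially on the fibre through a general real point.

So the MMP produces a *Fano model*: a terminal Fano threefold $X$ on which every invariant Weil divisor is $\mathbb Q$-linearly equivalent to a multiple of $K_X$. Below, $X$ is any Fano model, and $V$ is the real representation of $G$ on the real sections of $-K_X$.

**Proposition 4.** *Let $D\sim_{\mathbb Q}-K_X$ be an effective invariant $\mathbb Q$-divisor such that $(X,D)$ is not klt. Then $X$ is Gorenstein, and $D$ is a smooth K3 surface contained in the smooth locus of $X$.*

*Proof.* Let $c\le1$ be the log canonical threshold of $D$. Choose $m\ge2$ such that the $G$-invariant sections of $-mK_X$ have no common zero, and let $A$ be the divisor of a general real one. Put
$$B=cD+\tfrac{1-c}{m}A.$$
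The pair $(X,B)$ is log canonical but not klt, and $K_X+B\sim_{\mathbb Q}0$. Take an equivariant dlt modification $(Y,B_Y)$, and put $E=\lfloor B_Y\rfloor\ne0$.

*Step 1: the components of $E$ are disjoint.* By (D), the dual complex of $E$ is one or two points, an interval, a circle, a disc, a sphere or $\mathbb{RP}^2$. A finite group acting faithfully on such a space embeds in $\mathrm O(3)$. So $G$ acts trivially on it, and preserves every stratum of $E$.

Suppose two components meet along a stratum $C$. By adjunction, $C$ is a smooth curve of genus at most 1, so $G$ fixes it pointwise. At a general point of $C$, the group $G$ preserves a complete flag in the tangent space of $Y$. This is impossible, since $G$ is not solvable. Thus $(Y,B_Y)$ is plt.

*Step 2: $E$ is irreducible and not uniruled.* Run the equivariant MMP for $K_Y+B_Y-\varepsilon E\equiv-\varepsilon E$. Every step is $E$-positive, and crepant for $K_Y+B_Y$.

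As long as no component of $E$ has been contracted, the pair is plt, so these components are disjoint. An orbit of them therefore cannot be contracted at the next step, since $E$ would be negative on the contracted curves. Hence none is ever contracted.

We end with a Mori fibre space $Y'$ over a point, on which the image $E'$ of $E$ is ample. So $E'$ is connected, hence irreducible, and it has klt singularities. Vanishing gives $H^1(\mathcal O_{Y'})=H^2(\mathcal O_{Y'}(-E'))=0$, so $H^1(\mathcal O_{E'})=0$. If $E'$ were uniruled, it would be rational, contrary to Lemma 3(a),(c).

*Step 3: $D$ is a smooth K3 surface.* Exceptional divisors over the terminal threefold $X$ are uniruled, because the MMP over $X$ contracts them. So $E$ is the transform of a surface $S\subset X$, and $(X,B)$ is plt.

On the minimal resolution $\widetilde S$ of $S$, adjunction gives $K_{\widetilde S}+\Delta\equiv0$ with $\Delta\ge0$. Since $\widetilde S$ is not uniruled, $\Delta=0$. Thus $S$ has Du Val singularities and $(B-S)|_S=0$. Nonzero effective invariant divisors on $X$ are ample, so $B=S$. Hence $D=S$.

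Now $\widetilde S$ is a K3 or Enriques surface. Suppose it is Enriques. As $G$ acts trivially on $H^0(2K_{\widetilde S})$, the element $\tau$ lifts to a symplectic automorphism of order 7 of the K3 cover. The covering involution then permutes its three fixed points freely, which is absurd.

So $\widetilde S$ is a K3 surface. Its $G$-invariant Picard rank is 1 by (K), so $\widetilde S=S$.

*Step 4: $X$ is smooth along $S$ and Gorenstein.* Near $P\in S$, take the index-one cover of the $\mathbb Q$-Cartier divisor $S$. It is étale outside $P$ and totally ramified over $P$. The preimage of $S$ is a Cartier divisor in a terminal threefold. So it is Cohen–Macaulay, and stays connected when the point over $P$ is removed.

The punctured smooth germ $S\setminus\{P\}$ is simply connected, so the cover is trivial. Thus $S$ is Cartier and $X$ is smooth along $S$.

Finally, $H^1(K_X)=0$, so $H^0(K_X+S)$ surjects onto $H^0(K_S)\ne0$. Hence $-K_X\sim S$ is Cartier. ∎

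**Corollary 5.** *Let $M\sim_{\mathbb Q}-aK_X$ be an effective invariant Weil divisor with $0<a\le1$. Then $X$ is Gorenstein, and $M$ is a smooth K3 surface in the smooth locus of $X$. Moreover, $M$ has a real point.*

*Proof.* Apply Proposition 4 to $M/a$. This divisor is reduced, so $a=1$. The involution $\sigma$ permutes the three fixed points of $\tau$ on $M$, so it fixes one of them. ∎

**Lemma 6.** $\dim V^G\le1$.

*Proof.* Otherwise there is a real pencil of $G$-stable surfaces $S_t\in|-K_X|$. Its real members are smooth K3 surfaces. By the countability in (K), infinitely many of them are $G$-isomorphic over $\mathbb C$ to one real member $S$.

These isomorphisms preserve the anticanonical polarization, since the $G$-invariant Picard rank is 1. So the pairs $(t,\varphi)$, with $\varphi\colon S\to S_t$ a $G$-isomorphism, form a scheme of finite type. Its image in $\mathbb P^1$ is infinite, hence cofinite. Its nonempty fibres are torsors under the finite group $Z$ of automorphisms of $S$ commuting with $G$.

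Sending $x\in S_t$ to the class of $\varphi^{-1}(x)$ therefore defines a dominant rational map $X\dashrightarrow S/Z$. Thus $S/Z$ is geometrically rational. It is real because $\sigma$ normalizes $Z$, and $G$ acts faithfully on it because $G\cap Z=1$. This contradicts Lemma 3(c). ∎

## 4. A Gorenstein model

We begin with an observation that will also be used in Section 8.

> $(*)$ Let a finite group $F$ act faithfully on a terminal threefold, fixing a point of index $r>1$. Suppose that $F$ has trivial centre and a unique minimal normal subgroup. Then $F$ acts faithfully on $\mathbb P(T')$ for some eigenspace $T'\subset T$ of $\mu_r$.

Indeed, the lifts of $F$ to $X^\sharp$ form an extension of $F$ by $\mu_r$, acting faithfully on $T$. The extension is central, because $\mu_r$ acts faithfully on the one-dimensional fibre of $\omega_{X^\sharp}$. So it preserves each eigenspace. An element acting by a scalar on every eigenspace is central. Hence the kernels of the actions of $F$ on the spaces $\mathbb P(T')$ have trivial intersection, and one of them is trivial.

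**Lemma 7.** *Every non-Gorenstein point $P\in X$ has the form (2) with $k\le2$. Its stabilizer $G_P$ acts irreducibly on $\mathbb P(T_-)$. If $k=2$, the orbit of $P$ has at least 7 points.*

*Proof.* By (R), $[G:G_P]\le15$. Take $F\cong\Gamma$ if $G_P$ contains such a subgroup. Otherwise take $F\cong\mathfrak A_4$ in $G_P$; the orbit of $P$ then has at least 7 points, so $r\le3$ by (R).

Suppose $r\ge3$. By $(*)$, $F$ acts faithfully on $\mathbb P(T')=\mathbb P^1$. This is impossible for $\Gamma$. For $\mathfrak A_4$ we have $r=3$, so its Klein four-subgroup lifts to $\mathrm{GL}(T')$. There it is diagonalizable, so its image in $\mathrm{PGL}(T')$ is cyclic, a contradiction.

Thus $r=2$, and $F$ acts faithfully on $\mathbb P(T_-)=\mathbb P^2$. It fixes no point there, since $F\not\subset\mathrm{GL}_2(\mathbb C)$. So the action is irreducible.

If $\dim T=4$, the quadratic part of the equation defines an $F$-stable conic in this plane. The conic is smooth by irreducibility, so $F\not\cong\Gamma$. The Morse lemma with a parameter gives the form (2), and $7k\le N\le15$. ∎

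**Lemma 8.** $\dim V\ge6$.

*Proof.* If $X$ is Gorenstein, then $\dim V\ge4$ by (R). If not, then $V^G=0$ by Corollary 5. By (G) and Lemma 6, it remains to exclude $V=0$ for non-Gorenstein $X$.

In that case (R) gives $2d=N-12\in\{1,2,3\}$ and $h^0(-2K_X)=2d+2\in\{3,4,5\}$. So $G$ acts trivially on $H^0(-2K_X)$.

By Corollary 5, every nonzero effective invariant Weil divisor has class $-aK_X$ with $a>1$. Hence $|-2K_X|$ has no fixed part. Nor is it composed with a pencil: the member of that pencil through a general real point would be invariant, with $a\le1$.

A general real net in $|-2K_X|$ therefore has irreducible general member $S$ and defines a dominant map $X\dashrightarrow\mathbb P^2$. Let $X\dashrightarrow Z$ be its Stein factorization. By Lemma 3(c), $G$ acts trivially on $Z$. By Lemma 3(b), the general fibre has geometric genus at least 6.

Let $\widetilde S$ be the minimal resolution of the normalization of $S$, and let $L$ be the pullback of $-K_X$. Then $L$ is nef, $L^2=2d\le3$, and $K_{\widetilde S}\equiv L-\Delta$ with $\Delta\ge0$.

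The net cuts a pencil in $|2L|$. Its mobile part $M$ satisfies
$$M^2\le2L\cdot M\le4L^2\le12 .$$
So $M$ has no base points, by Lemma 3(a). A component $C$ of a general member of $M$ is then smooth with $C^2=0$, and
$$2g(C)-2=K_{\widetilde S}\cdot C\le L\cdot M\le6 .$$
But $C$ is birational to a general fibre of $X\dashrightarrow Z$, a contradiction. ∎

Let $\pi\colon Y\to X$ be the blow-up of the sheaf $\mathcal O_X(-K_X)$, and put $H=-K_Y$. If $X$ is Gorenstein, then $Y=X$.

**Lemma 9.** *$Y$ has canonical Gorenstein singularities, $H$ is nef and big, and $H^0(Y,H)=V_{\mathbb C}$.*

*Proof.* Near a point $P$ of the form (2), the sections of $-K_X$ are $f/\omega$, where $\omega$ generates $\omega_{X^\sharp}$ and $f$ is odd. The fibre $\mathcal O(-K_X)\otimes\mathbb C(P)$ records the linear term of $f$ in $x_1,x_2,x_3$. By Lemma 7, it is an irreducible 3-dimensional representation of $G_P$.

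For every $\widehat G$-orbit $\Sigma$ of non-Gorenstein points, we claim that evaluation is injective:
$$V_{\mathbb C}\hookrightarrow\bigoplus_{P\in\Sigma}\mathcal O(-K_X)\otimes\mathbb C(P).\tag{3}$$
Otherwise the kernel contains a real section $s\ne0$. Put $D=\frac1{168}\sum_{\gamma\in G}\operatorname{div}(\gamma s)$. Its pullback to $X^\sharp$ vanishes to order at least 3 at a smooth point if $k=1$, and to order at least 2 at a node if $k=2$. In both cases the pair is not klt. So $(X,D)$ is not klt, contrary to Proposition 4.

Since $V\ne0$, irreducibility shows that $V_{\mathbb C}$ surjects onto each fibre in (3). So $V$ generates $\mathcal O(-K_X)$ at every non-Gorenstein point.

Over such a point, $Y$ is covered by three charts of the form
$$u(1+y_2^2+y_3^2)+t^k=0,\qquad u=x_1^2,\quad y_j=x_j/x_1 .$$
The exceptional divisor $E_P=\{u=t=0\}$ is a plane. For $k=1$, $Y$ is smooth along it. For $k=2$, $Y$ has transversal $A_1$ singularities along a conic in it.

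The form $\omega/x_1$ generates $\omega_Y$ on this chart. Hence $H^0(Y,H)=V_{\mathbb C}$, the system $|H|$ is free along $E_P$, and $H|_{E_P}=\mathcal O(1)$.

A curve of negative $H$-degree would lie in the base locus, and so miss every $E_P$. This is impossible because $-K_X$ is ample. So $H$ is nef.

Finally, $H=\pi^*(-K_X)-\frac12\sum k_PE_P$ and $(k_PE_P)^3=4k_P$. Therefore
$$H^3=d-N/2=2\dim V-6>0.\qquad∎$$

## 5. The genus is at least 10

Let $Y\to\overline X$ be the crepant morphism to the anticanonical model. Write $H^3=2g-2$, so that $\dim V=g+2$ and $g\ge4$.

**Proposition 10.** *The system $|H|$ embeds $\overline X$ in $\mathbb P^{g+1}$ with ideal generated by quadrics. Moreover $g\ge10$, that is, $H^3\ge18$.*

*Proof.* We first exclude cases 1–3 of (A). Since $V$ is nontrivial, case 1 contradicts Lemma 3(c).

In case 3 with $g=4$, $\overline X$ lies on a unique quadric, whose equation is real and $G$-invariant. Here $V$ is irreducible over $\mathbb R$, so this equation is definite. But $\overline X$ has real points.

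In the remaining instances of cases 2 and 3, the image lies in an invariant variety of minimal degree, of dimension 3 or 4 and codimension at least 2. There are two possibilities.

- It is a Veronese cone. The vertex corresponds to a real subrepresentation of dimension at most 2, which is trivial. So $G$ acts nontrivially on the real Veronese surface, contrary to Lemma 3(c).
- It is a scroll. Then $G$ preserves every member of the ruling. The member through a general real point of the image gives a real subrepresentation of $V^*$ of dimension 3 or 4. This is trivial, contrary to Lemma 6.

So case 4 holds. Let $I_n$ be the space of real forms of degree $n$ vanishing on $\overline X$. By (R), $\dim I_2=\binom{g-2}2$. In particular $g\ge5$.

Suppose $g\le9$. By (G) and Lemma 6, $V$ is $W$ or $W\oplus\mathbb R$, with $W$ irreducible of dimension 6, 7 or 8. Hence $g\le7$.

The space of invariant quadratic forms has dimension at most 2. It contains a definite form, which cannot lie in $I_2$. So $\dim I_2^G\le1$, and (G) rules out $\dim I_2=3$ and $\dim I_2=10$.

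Thus $g=6$, the representation $I_2$ is irreducible of dimension 6, and $\dim W$ is 7 or 8. It follows that $(V\otimes I_2)^G=0$.

On the other hand, $\dim I_3=120-77=43$ by (R). The kernel of the surjection $V\otimes I_2\to I_3$ has dimension $48-43=5$, so $G$ acts trivially on it. This is a contradiction. ∎

**Lemma 11.** *All non-Gorenstein points of $X$ have type $\frac12(1,1,1)$. Their $\widehat G$-orbits have length 7 or 14. In particular $N\in\{0,7,14\}$.*

*Proof.* Suppose that $k=2$ occurs. A general $S\in|H|$ is a K3 surface with Du Val singularities. It meets each of at least seven planes $E_P$ in a line containing two nodes of $S$. So its minimal resolution contains at least 21 curves contracted by the map to $X$. Their classes are independent, contradicting $\rho\le20$.

By (3), an orbit $\Sigma$ satisfies $3|\Sigma|\ge\dim V\ge12$. Hence $|\Sigma|\in\{7,8,14\}$.

Suppose $|\Sigma|=8$. Then $\Gamma$ fixes exactly one point $P\in\Sigma$, which must be real. The fibre of $\mathcal O(-K_X)$ at $P$ is an irreducible 3-dimensional representation of $\Gamma$ defined over $\mathbb R$. This contradicts (G). ∎

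## 6. The Gorenstein case

**Proposition 12.** *No Fano model is Gorenstein.*

*Proof.* Suppose $X$ is Gorenstein, so that $X=Y=\overline X$. Let $X_t$ be a very general fibre of a smoothing. The group $\widehat G$ acts on $\operatorname{Pic}X_t=\operatorname{Pic}X$ with invariants of rank one, so (F) applies.

*Case 1 of (F).* The group $G$ acts trivially on $\operatorname{Pic}X$, as $\rho\le4$. Take the summand of $-K_{X_t}$ of smaller degree. By semicontinuity, it gives a line bundle $L$ on $X$ with
$$H^0(L)\ne0,\qquad 0<H^2\cdot L\le H^3/2 .$$
A finite central extension of $G$ acts on $H^0(L)$. Let $s_1,\dots,s_n$ be an orthonormal basis for a Hermitian form that it preserves. Let $\bar s_i$ be the conjugate sections of the conjugate bundle $\bar L$, and put
$$q=\sum_i s_i\bar s_i\in H^0(L\otimes\bar L).$$
At a real point $x$ we have $q(x)=\sum|s_i(x)|^2$, so $q\ne0$.

The divisor $S$ of $q$ is invariant and has degree at most $H^3$. By Corollary 5, it is a smooth surface in the smooth locus of $X$, and it has a real point $x$. All the $s_i$ and $\bar s_i$ vanish at $x$, so $q$ vanishes there to order at least 2. Thus $S$ is singular at $x$, a contradiction.

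*Case 2 of (F).* Now $\dim V$ is 12 or 14. By Lemma 6, $V$ has exactly two nontrivial irreducible summands.

By (G), the fixed locus of $\tau$ in $\mathbb P^{g+1}$ is a disjoint union $\ell_0\sqcup\ell_1\sqcup\dots\sqcup\ell_6$, where $\ell_a$ belongs to the eigenvalue $\zeta^a$. Here $\ell_1,\dots,\ell_6$ are lines, permuted transitively by $\Gamma\times\langle\sigma\rangle$. The set $\ell_0$ is empty for $g=10$ and is a line for $g=12$.

We claim that $\tau$ fixes no singular point of $X$. Suppose it fixes such a point $P$. By (S), $|\operatorname{Sing}X|\le21$, so $G_P\supset\Gamma$. Since $\tau\in[\Gamma,\Gamma]$, we have $P\in\ell_0$.

The faithful 4-dimensional representation $T_PX$ of $\Gamma$ is the sum of a 3-dimensional irreducible representation and a character. It is not self-conjugate, so $\sigma(P)\ne P$. Its $\tau$-fixed line is the direction of $\ell_0$. So $\ell_0$ is tangent to $X$ at both $P$ and $\sigma(P)$. As $X$ is cut out by quadrics, $\ell_0\subset X$.

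At a general point of $\ell_0$, the threefold $X$ is smooth, and $\tau$ has two nontrivial eigenvalues on the normal space. Since $\Gamma$ preserves $\ell_0$, the set of these eigenvalues is stable under squaring. But squaring has orbits of length 3 on the primitive seventh roots of unity. This proves the claim.

Write $e$ for the topological Euler characteristic. The difference $e(X)-e(X_t)$ is the sum of the Milnor numbers of the singular points. By the claim, it is divisible by 7. Hence
$$4-2h^{1,2}(X_t)=e(X_t)\equiv e(X)\equiv e(X^\tau)=e_0+6e_1\equiv e_0-e_1\pmod 7,$$
where $e_a=e(X\cap\ell_a)$. A line either lies in $X$ or meets it in at most two points. So $e_a\in\{0,1,2\}$, and $e_a=0$ only if $X\cap\ell_a$ is empty.

For $g=12$ we get $e_0-e_1\equiv4\pmod7$, which is impossible.

For $g=10$ we have $e_0=0$, and the congruence gives $e_1=0$. So $\tau$ acts freely on $X$. This is impossible, because $\chi(\mathcal O_X)=1$ is not divisible by 7. ∎

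## 7. The non-Gorenstein case

By Lemma 11 and Proposition 12, for every Fano model the threefold $Y$ is terminal. The exceptional divisor $E=E_1+\dots+E_N$ of $\pi$ consists of 7 or 14 disjoint planes.

Let $F\neq0$ be a reduced invariant divisor on $Y$ having no component in common with $E$. Choose $b>0$ with $b\,\pi(F)\sim_{\mathbb Q}-K_X$. By Proposition 4, the pair $(X,b\,\pi(F))$ is klt. Its crepant pullback gives
$$H\sim_{\mathbb Q}bF+\sum a_iE_i,\qquad 0<b<1,\quad a_i<1.\tag{4}$$

If $Y\to\overline X$ contracted a divisor, we could take its orbit for $F$. Intersecting (4) with $H^2$ would give $H^3=\sum a_i<14$, contrary to Proposition 10. So $Y\to\overline X$ is small. In particular $\overline X$ is terminal, and $H^3\le64$ by (S) and (F).

We may therefore choose the Fano model $X$ with $\dim V$ maximal.

**A second set of planes.** Run the equivariant $(-E)$-MMP on the weak Fano threefold $Y$, first over $\overline X$ and then with scaling of $H$. The steps over $\overline X$ are flops. Each later extremal ray $R$ satisfies $\lambda H\cdot R=E\cdot R>0$ for some $\lambda>0$, so it is $K$-negative. Thus we stay in the terminal category, and end with a Fano model $X'$ on which the image of $E$ is ample.

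Use primes for the objects attached to $X'$. The map $Y\dashrightarrow X'$ extracts no divisor, so $V\subset V'$. By maximality $V=V'$. Hence $Y$ and $Y'$ are small modifications of the same threefold $\overline X$, and we may identify their divisors.

Both $E$ and $E'$ consist of $\operatorname{rk}\operatorname{Cl}(\overline X)^{\widehat G}-1$ orbits. Also $E\not\subset E'$, since $E$ has nonzero image on $X'$. So some orbit $F\subset E'$ is not contained in $E$. Let $n\in\{7,14\}$ be the number of its components.

**The computation.** Restrict (4) to a general hyperplane section of $\overline X$. This is a smooth K3 surface. On it, $E$ cuts $N$ disjoint lines and $F$ cuts $n$ disjoint lines. Each line has self-intersection $-2$.

Put $m_i=F\cdot E_i\in\mathbb Z_{\ge0}$, computed on this surface. Intersecting (4) with $H$, $E_i$ and $F$ gives
$$2g-2=nb+\sum a_i,\qquad 1+2a_i=bm_i,\qquad n(1+2b)=\sum a_im_i .$$
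In particular $-\frac12\le a_i<1$.

Let $a$ be the mean of the $a_i$, and put $\psi(x)=x(1+2x)$. Then
$$2g-2=nb+Na,\qquad n\psi(b)=\sum\psi(a_i)\ge N\psi(a).$$
The inequality is convexity of $\psi$, and it is an equality if $E$ is a single orbit. Note that $\psi<3$ on $[-\frac12,1)$, and that $\psi(x)<\frac32$ implies $x<\frac23$.

- If $N=n=7$, then $2g-2<14$.
- If $N=14$ and $n=7$, then $\psi(a)\le\psi(b)/2<\frac32$. So $2g-2<7+\frac{28}3<17$.
- If $N=7$ and $n=14$, then $\psi(b)=\psi(a)/2<\frac32$. Again $2g-2<17$.
- If $N=n=14$, then $E'=F$ is a single orbit, and hence so is $E$. Thus $\psi(a)=\psi(b)$, which gives $a=b$ because $1+2a+2b>0$. Now $1/b=m_i-2$ is an integer greater than 1. So $2g-2=28b\le14$.

Each case contradicts $2g-2\ge18$. This proves Theorem 2. ∎

## 8. Proof of Theorem 1

Theorem 2 excludes $\mathrm{PSL}_2(\mathbf F_7)$, and also $\mathfrak A_7$, which contains it. By the list (1), it remains to exclude $G=\mathrm{SL}_2(\mathbf F_8)$ and $G=\mathrm{PSp}_4(\mathbf F_3)$. The group-theoretic facts below are in [At].

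By [P1, Theorem 1.5 and Example 2.11], every rationally connected complex $G$-Mori fibre space of dimension 3 is *isomorphic* to one of the following.

- For $\mathrm{SL}_2(\mathbf F_8)$: a smooth Fano threefold $X_{12}\subset\mathbb P^8$ of genus 7, with $H^0(-K)$ irreducible.
- For $\mathrm{PSp}_4(\mathbf F_3)$: the Burkhardt quartic, or $\mathbb P^3$ with an irreducible action.

Suppose $G\subset\mathrm{Cr}_3(\mathbb R)$. Since $G\not\subset\mathrm{Cr}_2(\mathbb C)$ [DI], the real MMP gives a terminal Fano threefold $X$ with a $G$-action and dense real points.

We claim that $X$ is Gorenstein. By (R), the stabilizer of a non-Gorenstein point has index at most 15. So it contains $F=\mu_2^3\rtimes\mu_7$ or $F=\mathrm{PSp}_4(\mathbf F_3)$, respectively. By $(*)$ and (T), $F$ embeds in $\mathrm{PGL}_2(\mathbb C)$ or $\mathrm{PGL}_3(\mathbb C)$. But $F$ contains $\mu_2^3$, and these two groups do not. This proves the claim.

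So the space $V$ of real sections of $-K_X$ is nonzero. Now work over $\mathbb C$: take a $G\mathbb Q$-factorialization of $X$ and run the $G$-MMP. This gives a birational contraction from $X$ to a threefold $X_0$ in the list above, and hence an inclusion of representations
$$0\ne V_{\mathbb C}\subset H^0(X_0,-K_{X_0}).$$

**The Burkhardt quartic.** The right side is irreducible of dimension 5, and its character is not real. This is a contradiction.

**The threefold $X_{12}$.** The inclusion is an equality. So the anticanonical image of $X$ is a real form of $X_{12}$ in $\mathbb P^8_{\mathbb R}$, and it has real points.

The quadrics containing it form a 10-dimensional representation. The irreducible characters of $G$ have degrees $1,7,8,9$, so one of these quadrics has a $G$-invariant equation. Since $V$ is irreducible, that equation is a multiple of a definite form, a contradiction.

**The space $\mathbb P^3$.** The group $G$ contains $\mu_3^3$. This subgroup lifts to $\mathrm{SL}_4(\mathbb C)$. In suitable coordinates, the lift is the group $A$ of all diagonal matrices of determinant 1 whose cube is the identity. We identify $H^0(-K_{\mathbb P^3})$ with the space of quartic forms.

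The monomial $x_i^3x_j$ has the same $A$-character as $x_j$. No quartic monomial has the inverse character. Indeed, its product with $x_j$ would be an $A$-invariant monomial of degree 5, whereas the $A$-invariant monomials are products of cubes and powers of $x_1x_2x_3x_4$.

As $V_{\mathbb C}$ is self-dual, none of its elements involves a monomial $x_i^3x_j$, including the case $i=j$. So all quartics in $V_{\mathbb C}$ are singular at the coordinate points. They are therefore singular along the $G$-orbit of such a point, which has at least 27 elements.

But by (A), a general quartic in $V_{\mathbb C}$ is irreducible and birational to a K3 surface. Such a quartic has only Du Val singularities, and so has at most 19 singular points. This contradiction proves Theorem 1. ∎
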